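\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cP}{{\cal P}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\slt}{{\mathfrak{sl}}_2}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\br}{\bar\rho}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\im}{im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}{{\it Proof:\/}}{\hfill$\square$\vskip 0.08in}

\begin{document}
\centerline{\LARGE\bf On Skein Algebras And The Signed Count}
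\vspace*{0.05in}
\centerline{\LARGE\bf Of Parabolic Representations Of Knots}
\vspace*{0.3in}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $K$ be a knot in $S^3$ with group $\pi$, meridian $\mu$ and preferred
longitude $\lambda$. A representation $\rho:\pi\to Sl_2(\C)$ is called
{\it parabolic} if $\tr\rho(\mu)=2$. If $\rho$ is also irreducible then
$\rho(\lambda)$ commutes with a non-trivial unipotent matrix, so its trace is
$2$ or $-2$. When there are finitely many irreducible parabolic characters, we
write $n_+(K)$ and $n_-(K)$ for the numbers of them with each sign, counted with
their multiplicities in the parabolic character scheme. This is the case if $K$
is {\it small}, that is, if every closed incompressible surface in its exterior
is parallel to the boundary.

L.~B\'enard and R.~Detcherry conjectured that every small knot satisfies
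\begin{equation}\label{conj}
n_-(K)-n_+(K)=\frac{\det K-1}{2}.
\end{equation}
(We follow the formulation given in [C-K-K-Y].) In this paper we prove their
conjecture.

For two-bridge knots the formula can be read off from the work of Riley, [Ri]:
there $n_+=0$, and $n_-$ is the degree of the Riley polynomial. Cho, Kim, Kim and
Yoon, [C-K-K-Y], verified it by computer for the $1958$ small knots with at most
$12$ crossings. They also found that it fails for ten of the $926$ large knots in
that range which have finitely many parabolic characters. We are not aware of
any earlier general argument.

The right side of (\ref{conj}) is the number of binary dihedral characters,
[Kl]. In these the meridian has trace $0$ rather than $2$. The two conditions
become the same in characteristic $2$, and so do the two signs. To make use of
this one needs a character ring defined over the integers. We take it from
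Przytycki and Sikora, [P-S], whose idea was to present the character ring of a
group $G$ by the skein relation alone, which makes sense for any coefficients.
We rely on two properties of their skein algebra $\cS(G;R)$:
\begin{enumerate}
\item It is obtained by extension of scalars from a single ring $\cS(G;\Z)$,
which is finitely generated if $G$ is.
\item For $R=\C$ it is the coordinate ring of the character scheme, nilpotents
included.
\end{enumerate}
Reduction modulo $2$ and tangent spaces are used in [P-S] to count generators of
skein algebras. Here they are used to count characters.

We prove more than (\ref{conj}). The formula holds separately over each isolated
parabolic character in characteristic $2$, for an arbitrary knot: the character
contributes $1$ to $n_--n_+$ if it is dihedral and $0$ if it is not. For a small
knot, (\ref{conj}) is the numerical shadow of an isomorphism of modules over the
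group ring of the group of order two.

The paper is arranged as follows.

In Section 2 we define a direct factor $\cP(K)$ of $\cS(\pi;\Z)/([\mu]-2)$ which
carries the irreducible parabolic characters in all characteristics. We show that
it is finite over $\Z$ if $K$ is small.

In Section 3 we write down equations for the completed local rings of $\cP(K)$.
The eigenvalue $\ell$ of the longitude satisfies $\ell^2=1$, and we determine how
this relation follows from the equations.

In Section 4 we study the dihedral characters in characteristic $2$. The main
point is that a certain tangent space has even dimension. This is what fixes the
sign in (\ref{conj}).

In Section 5 we prove the result of commutative algebra which turns this
information into a count.

In Section 6 we prove the conjecture and its refinements, and we give a condition
that each of the ten exceptional knots must satisfy.

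Several of our tools are borrowed. The labelling of a diagram by vectors, with a
sign recording the longitude, is used over $\C$ in [C-K-K-Y]. Reduction modulo
$2$ appears for two-bridge knots in [Ri]. Removing a redundant equation is the
idea behind Thurston's dimension bound, [Th]. Deducing flatness from a count of
equations is standard in Mazur's deformation theory, [Ma], which was carried over
to knot groups in [M-T-T-U]. The complex of Section 5 is a Koszul matrix
factorization, [B-E-H], and the number it computes is an instance of Hochster's
theta invariant, [Ho]. Proving a parity statement by intersecting maximal
isotropic subspaces is a method of Mumford, [Mu].

\section{Skein algebras and parabolic characters}

The following conventions are in force throughout.
\begin{enumerate}
\item Rings of coefficients are commutative and have a unit. A representation
$\rho:\pi\to Sl_2(A)$ over a ring $A$ is parabolic if $\tr\rho(\mu)=2$ in $A$.
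\item $\lk:\pi\to\Z$ is the linking number, $\pi'$ is the subgroup on which it is
even, and $\Sigma$ is the double branched cover of $K$. The group $H_1(\Sigma)$
is the quotient of the abelianization of $\pi'$ by $\mu^2$. It has odd order
$\det K$, and conjugation by $\mu$ acts on it by inversion.
\item For a prime $p$, $k$ is an algebraic closure of $\F_p$ and $W$ is its ring
of Witt vectors. So $W$ is a complete discrete valuation ring with uniformizer
$p$ and residue field $k$.
\item For $\alpha,\alpha'\in A^2$ we put
$\langle\alpha,\alpha'\rangle=\det(\alpha,\alpha')$. For $\alpha=(y,y')$ let
\[N_\alpha=\begin{pmatrix}-yy'&y^2\\-y'^2&yy'\end{pmatrix},\qquad
T_\alpha=1+N_\alpha .\]
Thus $T_\alpha\alpha'=\alpha'+\langle\alpha,\alpha'\rangle\alpha$. We write
$e_1=(1,0)$ and $N=N_{e_1}$.
\end{enumerate}
One checks directly that
\begin{equation}\label{T}
gT_\alpha g^{-1}=T_{g\alpha}\ \text{ for } g\in Sl_2(A),\qquad
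\tr(T_\alpha T_{\alpha'})=2-\langle\alpha,\alpha'\rangle^2 .
\end{equation}
Over an algebraically closed field, every element of $Sl_2$ with trace $2$ is of
the form $T_\alpha$, with $\alpha$ unique up to sign.

\begin{definition}[{[P-S]}]
The skein algebra $\cS(G;R)$ of a group $G$ is the commutative $R$-algebra with
generators $[g]$, $g\in G$, and relations $[1]=2$ and $[g][h]=[gh]+[gh^{-1}]$.
\end{definition}

The next statement collects Fact 2.6, Corollary 6.4 and Theorem 7.1 of [P-S]. Its
last part rests on the work of Brumfiel and Hilden, [B-H].

\begin{fact}\label{PS}
Let $G$ be a finitely generated group.
\begin{enumerate}
\item $[gh]=[hg]$ for all $g,h$, and $\cS(G;R)=\cS(G;\Z)\otimes R$.
\item $\cS(G;\Z)$ is a finitely generated ring.
\item Sending $[g]$ to the trace of $g$ identifies $\cS(G;\C)$ with the ring of
conjugation invariant functions on the scheme of representations
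$G\to Sl_2(\C)$.
\end{enumerate}
\end{fact}

We also have to recover representations from traces, including in characteristic
$2$. By Lemma 1.9 of [Ch], ring homomorphisms $\cS(G;\Z)\to A$ are the same as
two-dimensional determinants over $A$ which equal $1$ on $G$. Theorems 2.12 and
2.22 of [Ch] therefore give the following.

\begin{fact}\label{Ch}
Let $h:\cS(G;\Z)\to A$ be a ring homomorphism.
\begin{enumerate}
\item If $A$ is an algebraically closed field then $h$ is the trace of a
semisimple representation $G\to Sl_2(A)$, unique up to conjugation.
\item If $A$ is a complete Noetherian local ring with residue field $k$, and the
reduction of $h$ is the trace of an irreducible representation, then $h$ is the
trace of a representation $G\to Sl_2(A)$, unique up to conjugation by $Gl_2(A)$.
\end{enumerate}
\end{fact}

A semisimple parabolic representation of $\pi$ which is reducible kills $\mu$,
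and so it is trivial. Hence every point of the spectrum of
$\cS(\pi;\Z)/([\mu]-2)$ is either a trivial character or an irreducible one. The
trivial characters form the closed set given by the equations $[g]=2$.

\begin{lemma}\label{split}
The irreducible characters also form a closed set.
\end{lemma}

\begin{proof}
This set is open and the ring is Noetherian, so it is enough to show that an
irreducible character cannot specialize to a trivial one. Suppose it does. Recall
that a Noetherian local domain which is not a field is dominated by a discrete
valuation ring of any finitely generated extension of its field of fractions
([St], Tag 00PH). We obtain an irreducible parabolic representation $\rho$ over
an algebraically closed field, and a real valuation $v$ of that field, with
$v(\tr\rho(g)-2)>0$ for all $g$.

Label each arc of a diagram of $K$ by a vector $\alpha$ such that $T_\alpha$ is
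the image of the corresponding Wirtinger generator. Let $v_0$ be the minimum of
$v\langle\alpha,\alpha'\rangle$ over all pairs of labels. It is positive by
(\ref{T}), and it is finite because $\rho$ is irreducible. On passing under an
arc labelled $\gamma$, a label $\alpha$ changes into
$\pm(\alpha\pm\langle\gamma,\alpha\rangle\gamma)$. So, for a fixed label $\eta$,
the number $\langle\alpha,\eta\rangle$ changes only by a sign and by a term of
valuation at least $2v_0$. Starting from $\alpha=\eta$ and following the knot, we
get $v\langle\alpha,\eta\rangle\geq 2v_0$ for all labels $\alpha,\eta$. This
contradicts $0<v_0<\infty$.
\end{proof}

\begin{definition}
The parabolic algebra $\cP(K)$ is the direct factor of $\cS(\pi;\Z)/([\mu]-2)$
supported on the irreducible characters. If $\cP(K)\otimes\C$ is finite
dimensional, then $n_\pm(K)$ is the dimension of its part supported at the
characters with $[\lambda]=\pm2$.
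\end{definition}

Taking invariants is exact over $\C$. So, by Fact \ref{PS}(3), the spectrum of
$\cP(K)\otimes\C$ is the parabolic character scheme with the trivial character
removed, and $n_\pm(K)$ are the numbers considered in [C-K-K-Y].

The following theorem is the usual argument of Culler and Shalen, applied over
$\Z$.

\begin{theorem}\label{finite}
If $K$ is small then $\cP(K)$ is a finitely generated $\Z$-module.
\end{theorem}

\begin{proof}
By Fact \ref{PS}(2) it suffices to show that the image $t$ of any $[g]$ in any
quotient domain of $\cP(K)$ is integral over $\Z$. If it is not, then $1/t$ is a
non-unit of the subring which it generates in the field of fractions. Hence this
field has a discrete valuation $v$ with $v(t)<0$. By Fact \ref{Ch}(1) the
character comes from an irreducible parabolic representation $\rho$ over a finite
extension, and we extend $v$ to it.

The group $\pi$ now acts without inversions on the tree of $Sl_2$, and an element
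fixes a vertex exactly when its trace lies in the valuation ring, [Se]. Thus $g$
fixes no vertex. The peripheral subgroup commutes with the non-trivial unipotent
matrix $\rho(\mu)$, so all its traces are $\pm2$. Being finitely generated, it
fixes a vertex. By Proposition 2.3.1 of [C-S], a non-trivial splitting of $\pi$ in
which the peripheral subgroup lies in a vertex group yields a closed
incompressible surface which is not parallel to the boundary. Hence $K$ is not
small.
\end{proof}

\section{On local equations of the parabolic algebra}

In this section $K$ is any knot and $p$ is any prime. We fix an irreducible
parabolic representation $\br:\pi\to Sl_2(k)$, and we let $B=B(\br)$ be the
completion of $\cP(K)\otimes W$ at the corresponding maximal ideal.

Let $A$ be a complete Noetherian local $W$-algebra with residue field $k$. By
Fact \ref{Ch}(2), local homomorphisms of $W$-algebras $B\to A$ correspond to
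$Gl_2(A)$-conjugacy classes of parabolic representations $\rho:\pi\to Sl_2(A)$
whose reduction is conjugate to $\br$. For such a $\rho$ the matrix $\rho(\mu)-1$
has square zero. Its reduction is non-zero, because $\mu$ normally generates
$\pi$. So after a conjugation we have $\rho(\mu)=T_{e_1}$.

The matrices commuting with $T_{e_1}$ are upper triangular with equal diagonal
entries. Therefore $\rho(\lambda)$ has a single diagonal entry $\ell$, which
depends only on the conjugacy class of $\rho$, and
\[\ell^2=1,\qquad \tr\rho(\lambda)=2\ell .\]
In particular we have a universal representation over $B$, with $\mu$ mapped to
$T_{e_1}$, and an element $\ell\in B$ with $\ell^2=1$ and $[\lambda]=2\ell$.

The group $\pi$ acts by conjugation on the module $\slt(B)$ of matrices with
trace zero. Let $J\subset\slt(B)$ be the sum of the images of the maps
$1-\Ad\rho(g)$, $g\in\pi$. The quotient $\slt(B)/J$ is the module of
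coinvariants.

\begin{theorem}\label{eq}
There is a ring of power series $S=W[[t_1,\dots,t_n]]$, with elements
$f_1,\dots,f_n$ in its maximal ideal and further elements $a_1,\dots,a_n$ and
$\ell$, such that
\begin{enumerate}
\item $B\simeq S/(f_1,\dots,f_n)$, and $\ell\in S$ is mapped to $\ell\in B$;
\item $\ell^2-1=a_1f_1+\dots+a_nf_n$ in $S$;
\item $\slt(B)/J\simeq B/(a_1,\dots,a_n)$, with $N$ corresponding to $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Draw $K$ as the closure of a braid on $m$ strands, and let $x_1=\mu,x_2,\dots,x_m$
be the Wirtinger generators at the top. Given $\ba=(\alpha_1,\dots,\alpha_m)$ in
$(A^2)^m$, label the top ends by these vectors and carry the labels downwards. At
a crossing, adjacent labels $(\alpha,\alpha')$ become
$(T_\alpha\alpha',\alpha)$ or $(\alpha',T_{\alpha'}^{-1}\alpha)$, according to
the type of the crossing. Let $\beta(\ba)$ be the row of labels at the bottom. It
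is a polynomial function of $\ba$ with integer coefficients.

By (\ref{T}) the matrices $T_\alpha$ obey the Wirtinger relations at the
crossings of the braid. Moreover, the product
$\Phi(\ba)=T_{\alpha_1}\cdots T_{\alpha_m}$ satisfies
\begin{equation}\label{Phi}
\Phi(\beta(\ba))=\Phi(\ba).
\end{equation}
Write $\ba^\ell=(\ell\alpha_1,\alpha_2,\dots,\alpha_m)$. If $\alpha_1=e_1$ then,
for any scalar $\ell$,
\begin{equation}\label{ell}
\Phi(\ba)\Phi(\ba^\ell)^{-1}=(1+N)(1-\ell^2N)=1+(1-\ell^2)N .
\end{equation}
We need two lemmas.

\begin{lemma}\label{col}
The formula $\rho(x_i)=T_{\alpha_i}$ gives a bijection between the solutions
$(\ba,\ell)$ over $A$ of
\[\alpha_1=e_1,\qquad\beta(\ba)=\ba^\ell\]
and the representations $\rho:\pi\to Sl_2(A)$ with $\rho(\mu)=T_{e_1}$. Each
$\alpha_i$ lies in the orbit $\rho(\pi)e_1$, and $\rho(\lambda)e_1=\ell e_1$.
\end{lemma}

\begin{proof}
For a solution we have $\ell^2=1$, by (\ref{Phi}) and (\ref{ell}). So the
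matrices at the bottom agree with those at the top, and they define $\rho$.

Conversely, given $\rho$, start with the label $e_1$ at the top of the first
strand and follow the knot. At each undercrossing multiply the label by the
appropriate power $\pm1$ of the image of the overcrossing generator. By (\ref{T})
every label $\alpha$ obtained in this way has $T_\alpha$ equal to the image of its
arc. We return with a vector $\alpha'$ such that $T_{\alpha'}=T_{e_1}$, which
forces $\alpha'=\ell e_1$ with $\ell^2=1$. This gives a solution, and the two
constructions are inverse to each other.

The product of the overcrossing generators met on the way is $\lambda^{\pm1}$
times a power of $\mu$. Since $\rho(\mu)$ fixes $e_1$, we get
$\rho(\lambda)e_1=\ell e_1$.
\end{proof}

As $\br$ is irreducible, there is an index $j$ for which
$c=\langle e_1,\alpha_j\rangle$ is a unit. Conjugation by
$\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ adds $sc$ to the
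first coordinate of $\alpha_j$. Up to scalars these are the only conjugations
which preserve $\rho(\mu)=T_{e_1}$. Hence each conjugacy class contains exactly
one representation for which $\alpha_1=e_1$ and the first coordinate of
$\alpha_j$ is zero.

This leaves $2m-3$ coordinates of $\ba$, together with $\ell$. Let $S$ be the
ring of power series in these $n=2m-2$ variables, centered at lifts to $W$ of
their values at $\br$. Let $r=(r_1,\dots,r_{2m})$ be the coordinates of
$\beta(\ba)-\ba^\ell$. By Lemma \ref{col} the rings $B$ and
$S/(r_1,\dots,r_{2m})$ represent the same functor, so they are isomorphic. It
remains to remove two of the equations.

\begin{lemma}\label{der}
Over $B$, the map $B^{2m}\to\slt(B)$ given by the logarithmic derivative
$d\Phi\cdot\Phi^{-1}$ at $\ba^\ell$ has image $J$. Moreover, $J+BN=\slt(B)$.
\end{lemma}

\begin{proof}
Let $H=\mathrm{diag}(1,-1)$. At $\alpha=e_1$, the map
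$dT_\alpha\cdot T_\alpha^{-1}$ sends the two basis vectors of $B^2$ to $2N$ and
$N-H$. The map $1-\Ad T_{e_1}$ sends $N$ to $0$, $H$ to $2N$, and the transpose
of $N$ to $N-H$. So the two maps have the same image. By (\ref{T}) the same is
true at every unimodular vector $\alpha$.

Put $g_i=\rho(x_i)$. The image of $d\Phi\cdot\Phi^{-1}$ is therefore
\[\sum_{i=1}^m \Ad(g_1\cdots g_{i-1})(1-\Ad g_i)\,\slt(B).\]
The operator $\Ad(g_1\cdots g_{i-1})$ is the identity modulo
$\sum_{s<i}(1-\Ad g_s)\slt(B)$. By induction the image is thus
$\sum_i(1-\Ad g_i)\slt(B)$, and this equals $J$ because the $x_i$ generate $\pi$.

The vectors $e_1$, $\alpha_j$ and $\alpha_j+ce_1=T_{e_1}\alpha_j$ lie in the
orbit of $e_1$, so their matrices $N_\alpha$ are congruent to $N$ modulo $J$. The
determinant of these three elements of $\slt(B)$ is, up to sign, the product of
the three pairwise brackets of the vectors. This is the unit $\pm c^4$. Hence
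they span $\slt(B)$.
\end{proof}

Since $\beta(\ba)=\ba^\ell+r$, Taylor's formula for the polynomial $\Phi$,
together with (\ref{Phi}) and (\ref{ell}), gives an identity over $S$:
\[(1-\ell^2)N=\Phi(\ba^\ell+r)\Phi(\ba^\ell)^{-1}-1=\sum_{i=1}^{2m}r_iD_i .\]
Here the $D_i$ are $2\times2$ matrices which, modulo $(r)$, are the logarithmic
partial derivatives of $\Phi$ at $\ba^\ell$. Take the entries in positions
$(1,1)$, $(2,1)$ and $(1,2)$, in this order. We get a $3\times2m$ matrix $D$ over
$S$ with
\[Dr=(0,\,0,\,1-\ell^2)^T .\]
Over $B$ it is the matrix of the map in Lemma \ref{der}.

Because $J+BN=\slt(B)$, the first two rows of $D$ are independent modulo the
maximal ideal. So there is an invertible matrix $U$ over $S$ such that
\[DU=\begin{pmatrix}1&0&0&\cdots&0\\0&1&0&\cdots&0\\
\ast&\ast&-a_1&\cdots&-a_n\end{pmatrix}\]
for some $a_i\in S$. The first two coordinates of $U^{-1}r$ must then vanish.
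Call the remaining ones $f_1,\dots,f_n$. They generate the same ideal as the
$r_i$, which is (1). The third row gives (2). The cokernel of $DU$ over $B$ is
$\slt(B)/J$, which gives (3).
\end{proof}

We call $\br$ {\it isolated} if it is an isolated point of the spectrum of
$\cP(K)\otimes k$. This means that $B/pB$ is Artinian.

\begin{corollary}\label{flat}
If $\br$ is isolated then $f_1,\dots,f_n$ is a regular sequence, and $B$ is a
free $W$-module of finite rank.
\end{corollary}

\begin{proof}
The elements $f_1,\dots,f_n,p$ form a system of parameters in a regular local
ring of dimension $n+1$, so they form a regular sequence. Hence $p$ is not a zero
divisor in $B$. Since $B$ is complete and $B/pB$ is finite dimensional, $B$ is
finite over $W$.
\end{proof}

\section{Dihedral representations in characteristic $2$}

From now on $p=2$, unless we say otherwise. Every homomorphism
$\chi:H_1(\Sigma)\to k^*$ defines a representation of $\pi$ by
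\[\br_\chi(g)=\begin{pmatrix}\chi(g)&0\\0&\chi(g)^{-1}\end{pmatrix}
\ \text{ for } g\in\pi',\qquad
\br_\chi(\mu)=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\]
It is parabolic, since $0=2$ in $k$. As $H_1(\Sigma)$ has odd order, $\br_\chi$
is irreducible whenever $\chi\neq1$. We call these representations, and their
conjugates, {\it dihedral}. Two of them are conjugate exactly when their
characters $\chi$ are equal or inverse. Hence
\begin{equation}\label{count}
\text{there are $(\det K-1)/2$ conjugacy classes of dihedral representations.}
\end{equation}

\begin{theorem}\label{coinv}
In the notation of Theorem \ref{eq}, the ring $B/(a_1,\dots,a_n)$ is $k$ if $\br$
is dihedral, and it is zero otherwise.
\end{theorem}

\begin{proof}
Denote this ring by $A$. If $\br=\br_\chi$ then the upper left entry is a
non-zero invariant linear form on $\slt(k)$. So the coinvariants do not vanish,
and $A\neq0$.

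Now assume only that $A\neq0$, and let $\rho$ be the induced representation over
$A$. By Theorem \ref{eq}(3) there is an invariant linear form
$\varphi:\slt(A)\to A$ with $\varphi(N)=1$. The quadratic form
$q(\alpha)=\varphi(N_\alpha)$ on $A^2$ equals $1$ on the orbit of $e_1$. This
orbit contains $\alpha_j$ and both vectors $\alpha_j\pm ce_1$, where
$c=\langle e_1,\alpha_j\rangle$ is a unit. If $q(\cdot,\cdot)$ denotes the polar
form, we get
\[1=q(\alpha_j\pm ce_1)=1\pm c\,q(e_1,\alpha_j)+c^2 .\]
Therefore $q(e_1,\alpha_j)=c=-c$. Thus $2=0$ in $A$, so that $A$ is a
$k$-algebra, and the polar form of $q$ is $\langle\cdot,\cdot\rangle$.

The polynomial $q(se_1+\alpha_j)=s^2+cs+1$ has two distinct roots in $k$. By
Hensel's lemma they lift to $A$. Hence, after a change of basis in $Sl_2(A)$, we
have $q(y,y')=yy'$. Every meridian is now mapped to a matrix $T_\alpha$ with
$yy'=1$, and such a matrix is antidiagonal. After a further diagonal conjugation,
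$\rho(\mu)=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

So $\rho$ is diagonal on $\pi'$ and trivial on $\mu^2$, and it is given by a
homomorphism $\chi:H_1(\Sigma)\to A^*$. Its values are roots of unity of odd
order, so they lie in $k\subset A$. This shows that $\br$ is dihedral and that
all traces of $\rho$ lie in $k$. The traces generate $B$ as a complete
$W$-algebra, and therefore $A=k$.
\end{proof}

The {\it embedding dimension} of a local ring with maximal ideal $\n$ is the
dimension of $\n/\n^2$. We stress that the element $2\in\n$ is allowed to
contribute to it.

\begin{theorem}\label{even}
If $\br$ is dihedral then the embedding dimension of $B/(\ell-1)$ is even.
\end{theorem}

\begin{proof}
Let $\br=\br_\chi$, and let $E\subset\slt(k)$ be the $\pi$-module of antidiagonal
matrices. The subgroup $\pi'$ acts on its two entries by $\chi^2$ and
$\chi^{-2}$, and $\mu$ exchanges them. The longitude lies in the second
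commutator subgroup of $\pi$, so $\br(\lambda)=1$. Hence $E$ is a local system on
the manifold $M$ obtained by $0$-surgery on $K$. The theorem follows from the
next two lemmas.

\begin{lemma}
The embedding dimension of $B/(\ell-1)$ is $\dim H^1(M;E)$.
\end{lemma}

\begin{proof}
We first lift $\br$ to $W$, though not to a parabolic representation. Let
$\tilde\chi:\pi'\to W^*$ be the Teichm\"uller lift of $\chi$ multiplied by
$(-1)^{\lk/2}$, and put
\[\rho_0(g)=\begin{pmatrix}\tilde\chi(g)&0\\0&\tilde\chi(g)^{-1}\end{pmatrix}
\ \text{ for } g\in\pi',\qquad
\rho_0(\mu)=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\]
This is a representation, with $\tr\rho_0(\mu)=0$ and $\rho_0(\lambda)=1$.

Let $\n$ be the maximal ideal of $B/(\ell-1)$. For $b\in k$ let
\[A_b=W[\epsilon]/(\epsilon^2,\ 2\epsilon,\ 2-b\epsilon).\]
This is a local ring with maximal ideal $k\epsilon$. The linear forms $\tau$ on
$\n/\n^2$ with $\tau(2)=b$ correspond to the homomorphisms of $W$-algebras
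$B/(\ell-1)\to A_b$, by the rule $y\mapsto\tau(y)\epsilon$ for $y\in\n$. These in
turn correspond to the conjugacy classes of parabolic lifts of $\br$ to $A_b$
with $\ell=1$.

Every lift of $\br$ to $Sl_2(A_b)$ has the form $(1+\epsilon z)\rho_0$, where $z$
is a cocycle on $\pi$ with values in $\slt(k)$. Two lifts are conjugate exactly
when their cocycles differ by the coboundary of a matrix in $M_2(k)$. The lift is
parabolic exactly when
\[\tr\big(z(\mu)\br(\mu)\big)=b .\]
This places no restriction on $z$. It only determines $b$.

In characteristic $2$ we have $\slt(k)=k\cdot1\oplus E$ as $\pi$-modules. The
scalar part of $z$ is a homomorphism $\pi\to k$, that is, a multiple of $\lk$. It
vanishes on $\lambda$, and these homomorphisms are precisely the coboundaries of
diagonal matrices. The matrix $z(\lambda)\in E$ commutes with $\br(\mu)$, so
$z(\lambda)=s\,\br(\mu)$ for some $s\in k$, and then $\ell=1+s\epsilon$. Thus
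$\ell=1$ if and only if $z(\lambda)=0$.

We have obtained a bijection from $H^1(\pi/\langle\langle\lambda\rangle\rangle;E)
=H^1(M;E)$ to the dual of $\n/\n^2$. It is linear. Indeed, $\n$ is generated by
$2$ and the elements $[g]-\tr\rho_0(g)$, and on these $\tau$ takes the values
$\tr(z(\mu)\br(\mu))$ and $\tr(z(g)\br(g))$.
\end{proof}

\begin{lemma}
The dimension of $H^1(M;E)$ is even.
\end{lemma}

\begin{proof}
We write $h^i$ for $\dim H^i$. Cap off a connected Seifert surface to a closed
surface $F\subset M$, and cut $M$ along $F$. The result is a connected manifold
$Y$ with boundary $F_+\sqcup F_-$.

Loops in $Y$ have linking number zero. So on $Y$ we have $E=L\oplus L^*$, where
$L$ is the local system of rank one with monodromy $\chi^2$. The gluing of $F_+$
to $F_-$ exchanges $L$ and $L^*$ and respects the pairing between them. The group
$\pi_1(M)$ is generated by $\mu$ and $\pi_1(Y)$, and $\chi^2\neq1$. Hence $L$ is
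non-trivial, and $H^0(Y;L)=H^0(Y;L^*)=0$. On a closed oriented surface, a local
system of rank one and its dual have equal $h^0$ and equal $h^1$. It follows that
the numbers
\[h^0(F;E),\qquad h^1(F;E),\qquad h^0(\partial Y;L^*)\]
are even.

The space $V=H^1(\partial Y;L)\oplus H^1(\partial Y;L^*)$ has dimension
$2h^1(F;E)$. By Poincar\'e duality it carries the non-degenerate quadratic form
$(u,u')\mapsto\int_{\partial Y}u\cup u'$. This form vanishes on the following
three subspaces, each of half the dimension.
\begin{enumerate}
\item $V_0=H^1(\partial Y;L)$.
\item The image $\Lambda=\Lambda_L\oplus\Lambda_{L^*}$ of $H^1(Y;E)$. Its two
summands are the annihilators of each other, again by duality.
\item The graph $\Delta$ of the gluing isomorphism $H^1(F_+;E)\to H^1(F_-;E)$.
Here the contributions of $F_+$ and $F_-$ are $\int_F u\cup u'$ and
$\int_F u'\cup u$ up to sign, and they cancel in characteristic $2$.
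\end{enumerate}
In any characteristic, the totally singular subspaces of dimension $s$ in a
non-degenerate quadratic space of dimension $2s$ fall into two families. Two of
them are in the same family exactly when the dimension of their intersection has
the parity of $s$, [Che]. In our case $s=h^1(F;E)$ is even. Also
$\Delta\cap V_0=0$, because the gluing exchanges $L$ and $L^*$. So $\Delta$ and
$V_0$ are in the same family, and
\[\dim(\Lambda\cap\Delta)\equiv\dim(\Lambda\cap V_0)=\dim\Lambda_L\pmod 2 .\]

Let $\kappa(L)$ be the dimension of the kernel of
$H^1(Y;L)\to H^1(\partial Y;L)$, and define $\kappa(L^*)$ in the same way.
Consider the Mayer--Vietoris sequence
\[0\to H^0(F;E)\to H^1(M;E)\to H^1(Y;E)\to H^1(F;E).\]
The kernel of its last map is the preimage of $\Delta$. Therefore
\begin{align*}
h^1(M;E)&=h^0(F;E)+\kappa(L)+\kappa(L^*)+\dim(\Lambda\cap\Delta)\\
&\equiv h^1(Y;L)+\kappa(L^*)\pmod 2 .
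\end{align*}
The exact sequence of the pair $(Y,\partial Y)$ and duality give
\[\kappa(L^*)=h^1(Y,\partial Y;L^*)-h^0(\partial Y;L^*)\equiv h^2(Y;L)\pmod 2 .\]
Since $h^0(Y;L)=h^3(Y;L)=0$, we conclude that $h^1(M;E)$ has the parity of the
Euler characteristic of $Y$. That is the Euler characteristic of $F$, which is
even.
\end{proof}

The proof of Theorem \ref{even} is now complete.
\end{proof}

\section{Involutions on complete intersections}

Let $P$ be a module with an endomorphism $\ell$ such that $\ell^2=1$. Its Tate
cohomology consists of the two modules
\[H^+(P)=\ker(\ell-1)/\im(\ell+1),\qquad H^-(P)=\ker(\ell+1)/\im(\ell-1).\]
Suppose that $P$ is a free $W$-module of finite rank, and let $n_\pm(P)$ be the
rank of $\ker(\ell\mp1)$. Then
\begin{equation}\label{herb}
n_-(P)-n_+(P)=\operatorname{length}H^-(P)-\operatorname{length}H^+(P).
\end{equation}
This is the standard property of the Herbrand quotient. The right side does not
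change when $P$ is replaced by the submodule $\ker(\ell-1)\oplus\ker(\ell+1)$,
which has finite colength, and for that submodule the equality is clear.

\begin{proposition}\label{tate}
Let $S=W[[t_1,\dots,t_n]]$, with maximal ideal $\m$. Let $f_1,\dots,f_n\in\m$ be
a regular sequence and put $B=S/(f_1,\dots,f_n)$. Suppose that
$\ell^2-1=\sum a_if_i$ for some $\ell,a_i\in S$, and let $\ell$ act on $B$ by
multiplication.
\begin{enumerate}
\item If $B/(a_1,\dots,a_n)=0$ then $H^+(B)=H^-(B)=0$.
\item If $B/(a_1,\dots,a_n)=k$, and the embedding dimension of $B/(\ell-1)$ is
even, then $H^+(B)=0$ and $H^-(B)\simeq k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider any pairs $(u_i,v_i)$ of elements of $S$, $i=0,\dots,n$, with
$\sum u_iv_i=0$. Let $C$ be the exterior algebra over $S$ on generators
$\xi_0,\dots,\xi_n$, graded by parity. Denote by $\xi_i$ also the operator of
left multiplication, and by $\iota_i$ the corresponding contraction. The odd
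operator
\[\partial=\sum_{i=0}^n(u_i\iota_i+v_i\xi_i)\]
has square $\sum u_iv_i=0$.

\begin{lemma}\label{kos}
The homology of $C$ has the following properties.
\begin{enumerate}
\item[(a)] It is annihilated by every $v_i$.
\item[(b)] Exchanging $u_i$ with $v_i$ for one index $i$ exchanges the even and
the odd homology.
\item[(c)] If the $u_i$ with $i$ in a set $I$ form a regular sequence, then it
equals the homology of the complex built from the remaining pairs over the ring
$S/(u_i:i\in I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\partial\iota_i+\iota_i\partial=v_i$.

(b) The odd automorphism $\xi_i-\iota_i$ conjugates $\partial$ into the negative
of the new differential.

(c) The smaller complex is the quotient of $C$ by the subcomplex
$C'=\sum_{i\in I}(u_iC+\xi_iC)$. We show that $C'$ is acyclic. Grade it by the
number of factors $\xi_i$ with $i\in I$. The part
$\partial_I=\sum_{i\in I}u_i\iota_i$ of $\partial$ lowers this degree by one, and
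the rest of $\partial$ does not lower it. By regularity, $C'$ is exact for
$\partial_I$. If $\omega\in C'$ is a cycle with lowest component $\omega_s$, then
$\partial_I\omega_s=0$. So $\omega_s=\partial_I\eta$ with $\eta$ of degree $s+1$,
and $\omega-\partial\eta$ begins in a higher degree. The degree is bounded, so
after finitely many steps we see that $\omega$ is a boundary.
\end{proof}

We apply the lemma to the pairs
\[(u_0,v_0)=(\ell-1,\,-\ell-1),\qquad (u_i,v_i)=(f_i,a_i)\ \text{ for } i\geq1 .\]
By (c), with $I=\{1,\dots,n\}$, the even homology of $C$ is $H^-(B)$ and the odd
homology is $H^+(B)$. In case (1) some $a_i$ is a unit, and both vanish by (a).

In case (2) the elements $a_i$ and $f_i$ generate $\m$. Also $\ell\pm1\in\m$,
since the residue field has characteristic $2$. So the $u_i$ and $v_i$ define
linear forms on the space $X=(\m/\m^2)^*$, which has dimension $n+1$, and these
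forms span its dual. The ring $S$ is regular, so $\m^2/\m^3$ is the symmetric
square of $\m/\m^2$. The relation $\sum u_iv_i=0$ therefore implies
\begin{equation}\label{iso}
\sum_{i=0}^n\big(u_i(\tau)v_i(\tau')+u_i(\tau')v_i(\tau)\big)=0
\qquad\text{for all }\tau,\tau'\in X .
\end{equation}

Let $X_0\subset X$ be the common kernel of the $u_i$. Its dimension $d$ is the
embedding dimension of $S/(u_0,\dots,u_n)=B/(\ell-1)$, so it is even. Choose a set
$I$ of $d$ indices such that the $v_i$ with $i\in I$ restrict to a basis of the
dual of $X_0$. We claim that the $n+1$ elements
\[u_i\ \ (i\notin I),\qquad v_i\ \ (i\in I)\]
generate $\m$. Let $\tau\in X$ be annihilated by all of them. For $\tau'\in X_0$,
equation (\ref{iso}) reads $\sum_{i\in I}u_i(\tau)v_i(\tau')=0$. Hence
$u_i(\tau)=0$ for $i\in I$ as well. Thus $\tau\in X_0$, and then $\tau=0$ by the
choice of $I$. This proves the claim.

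Now exchange $u_i$ with $v_i$ for all $i\in I$. Since $d$ is even, by (b) this
changes neither the even nor the odd homology. The first members of the new pairs
form a regular system of parameters. So, by (c), the homology is $k$ in even
degree and $0$ in odd degree.
\end{proof}

\section{Counting parabolic characters}

We begin with the local statement, which requires no assumption on the knot.

\begin{theorem}\label{local}
Let $K$ be any knot, and let $\br$ be an isolated irreducible parabolic
representation of $\pi$ over $\overline\F_2$. Then $B=B(\br)$ is a free $W$-module
of finite rank, $H^+(B)=0$, and
\[n_-(B)-n_+(B)=\operatorname{length}H^-(B)=
\begin{cases}1&\text{if $\br$ is dihedral,}\\0&\text{otherwise.}\end{cases}\]
\end{theorem}

\begin{proof}
By Theorem \ref{eq} and Corollary \ref{flat}, $B$ is free of finite rank and has
the form assumed in Proposition \ref{tate}. By Theorems \ref{coinv} and
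\ref{even}, we are in case (2) of that proposition if $\br$ is dihedral, and in
case (1) if it is not. It remains to apply (\ref{herb}).
\end{proof}

Let $\Z_{(2)}$ be the ring of rational numbers with odd denominators.

\begin{theorem}\label{main}
If $\cP(K)\otimes\Z_{(2)}$ is a finitely generated $\Z_{(2)}$-module then
\[n_-(K)-n_+(K)=\frac{\det K-1}{2}.\]
In particular, this formula holds for every small knot.
\end{theorem}

\begin{proof}
The algebra $\cP(K)\otimes W$ is finite over $W$. So it is the product of the
rings $B(\br)$ over all conjugacy classes of irreducible parabolic
representations over $\overline\F_2$, and all of these are isolated. In each
factor $[\lambda]=2\ell$. The numbers $n_\pm(K)$ can be computed over any field
of characteristic zero. Using the field of fractions of $W$, we get
\[n_\pm(K)=\sum_{\br}n_\pm(B(\br)).\]
By Theorem \ref{local}, $n_-(K)-n_+(K)$ is the number of dihedral classes, which
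is given by (\ref{count}). Small knots satisfy the hypothesis by Theorem
\ref{finite}.
\end{proof}

For small knots we can describe the action of $\ell$ over the integers. Let
$C_2$ be the group of order two, and let $\Z_+$ and $\Z_-$ denote $\Z$ with the
trivial and the non-trivial action of $C_2$.

\begin{theorem}\label{module}
Let $K$ be small. Then $\cP(K)$ is a free abelian group of finite rank, and it
contains a unique element $\ell$ with $2\ell=[\lambda]$. This element has square
$1$, and with respect to multiplication by it
\[\cP(K)\ \simeq\ \Z[C_2]^{\,n_+(K)}\ \oplus\ \Z_-^{\,(\det K-1)/2}.\]
\end{theorem}

\begin{proof}
For every prime $p$, the algebra $\cP(K)\otimes W$ is a product of rings
$B(\br)$, and these are free over $W$ by Corollary \ref{flat}. So the finitely
generated group $\cP(K)$ has no torsion.

Take $p=2$. The element $[\lambda]$ vanishes in $\cP(K)\otimes k$, and hence in
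$\cP(K)/2\cP(K)$. Thus $\ell=[\lambda]/2$ lies in $\cP(K)$. It agrees with the
element $\ell$ of each $B(\br)$, and so $\ell^2=1$.

Every $\Z[C_2]$-module which is free of finite rank over $\Z$ has the form
$\Z[C_2]^a\oplus\Z_+^b\oplus\Z_-^c$ ([C-R], \S74). For such a module
$H^+\simeq\F_2^{\,b}$ and $H^-\simeq\F_2^{\,c}$. These groups are compatible with
the flat extension from $\Z$ to $W$. Theorem \ref{local} and (\ref{count})
therefore give $b=0$ and $c=(\det K-1)/2$. Finally, $a=a+b=n_+(K)$.
\end{proof}

As an illustration, take the $(3,4)$-torus knot, which has determinant $3$. Its
group is $\langle x,y\mid x^3=y^4\rangle$, with $\mu=xy^{-1}$ and
$\lambda=x^3\mu^{-12}$. In an irreducible parabolic representation, $x^3=y^4$ is
the scalar $\ell$. With $t=[y]$, the Cayley--Hamilton identity gives $[x]=-\ell$,
$t^3=2t$ and $\ell=1-t^2$, and one finds that $\cP(K)=\Z[t]/(t^3-2t)$. This ring
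has the basis $1,\ell,t$, and $\ell t=-t$. So it is $\Z[C_2]\oplus\Z_-$, with
$n_+=1$ and $n_-=2$. All three characters reduce to the same dihedral character,
and $B/(\ell-1)=W[t]/(t^2,2t)$ has embedding dimension $2$.

\begin{corollary}
Let $K$ be a small knot.
\begin{enumerate}
\item Counted with multiplicity, $K$ has at least $(\det K-1)/2$ irreducible
parabolic characters. Equality holds if and only if the longitude has trace $-2$
in all of them.
\item If $K$ is hyperbolic and $\det K=1$, then $\pi$ has an irreducible
representation in $Sl_2(\C)$ which is unipotent on the whole peripheral subgroup.
\item Fix a prime of the ring of all algebraic integers lying over $2$. Modulo
this prime, every irreducible parabolic character with $\tr\lambda=2$ is
congruent to one with $\tr\lambda=-2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Theorem \ref{main}, $n_++n_-=2n_++(\det K-1)/2$.

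(2) The holonomy of the hyperbolic structure has a parabolic lift to $Sl_2(\C)$.
So $n_++n_->0$, while $n_+=n_-$.

(3) The characters take algebraic integer values by Theorem \ref{finite}. Embed
$\overline\Q$ in an algebraic closure of the field of fractions of $W$ so as to
induce the given prime. The given character then belongs to some factor
$B=B(\br)$, and $n_-(B)\geq n_+(B)>0$ by Theorem \ref{local}.
\end{proof}

The examples of [C-K-K-Y] show that it is not enough for (\ref{conj}) that the
parabolic characters over $\C$ be finite in number. Theorem \ref{main} shows that
a failure always has its cause at the prime $2$.

\begin{corollary}\label{exc}
Suppose that $K$ has finitely many parabolic characters over $\C$ and that
(\ref{conj}) fails for $K$. Then either $K$ has infinitely many parabolic
characters over $\overline\F_2$, or some parabolic character over $\C$ takes a
value which is not integral at some prime over $2$.
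\end{corollary}

\begin{proof}
Assume that neither alternative holds. Consider the quotient of
$\cP(K)\otimes\Z_{(2)}$ by a minimal prime ideal. If it has characteristic $2$
then it is a finite field. Otherwise it lies in a number field and is generated by
elements which are integral over $\Z_{(2)}$. Hence the finitely generated algebra
$\cP(K)\otimes\Z_{(2)}$ is integral over $\Z_{(2)}$, and so it is finite. By
Theorem \ref{main}, formula (\ref{conj}) holds, which is a contradiction.
\end{proof}

Corollary \ref{exc} applies to each of the ten exceptional knots found in
[C-K-K-Y]. We have not determined which of the two alternatives occurs for them.

\end{document}
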